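# Nonlinear mirror image method for the matrix nonlinear Schrödinger equation: selection rules for the absorption/emission of solitons by a boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the focusing $p\times q$ matrix nonlinear Schrödinger equation on the half-line with time-dependent integrable boundary conditions. The reflection matrix is rational of any degree, with poles off the imaginary axis. We show that the nonlinear mirror image method produces every $H^2$ solution. To each solution with weighted data we attach an initial and a final state of the boundary, and incoming and outgoing solitons, with no genericity assumption. We then determine exactly which of these can occur together. Two tensor products of representations of $GL_p$ must share an irreducible component, and likewise for $GL_q$. We also find exactly which clusters of solitons a given boundary can absorb or emit. The known scalar results are the case in which these rules reduce to counting.

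**Keywords:** matrix nonlinear Schrödinger equation, integrable boundary conditions, Bäcklund transformation, Littlewood–Richardson rule.

## 1 Introduction

### 1.1 Time-dependent integrable boundaries: an overview

Sklyanin [17] encoded integrable boundary conditions (BCs) in a reflection matrix $K$. Habibullin [11] and Bikbaev and Tarasov [2] solved half-line problems by extending them to the line with a Bäcklund transformation. This is the nonlinear mirror image method. For the nonlinear Schrödinger equation (NLS) with Robin BCs, Deift and Park [7] developed it in full analytic detail.

Zambon [20] obtained a time-dependent $K$ by dressing a boundary with a defect. Caudrelier, Crampé and Dibaya [3] applied the mirror image method to this boundary. For scalar potentials with finitely many simple eigenvalues they found two classes of scattering data, one of which contains a single soliton that the boundary absorbs or emits. Reflection matrices of higher degree were studied by Zhang [21]. Caudrelier, Crampé, Ragoucy and Zhang [4] showed that these can absorb or emit several solitons, including solitons of higher order. All of this concerns the scalar equation.

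For several components, time-independent boundaries were solved in [5, 22]. Xia [19] derived BCs with time derivatives for the two-component equation. We know of no classification of absorption and emission in the multicomponent case.

### 1.2 Context of the present work

We give this classification for the $p\times q$ matrix NLS equation, which includes the scalar and vector equations. Counting solitons is no longer enough. An eigenvalue now carries a partition $\nu$, its list of partial multiplicities. A rest state of the boundary carries a highest weight $(\xi,\eta)$ of $GL_p\times GL_q$ at each pole of $K$. Our results are the following.

1. Every solution comes from the mirror image method (Proposition 5.1). This step was left open in [3].
2. Every solution with weighted data has well-defined labels $(\xi^\pm,\eta^\pm,\nu^\pm)$ at $t=\pm\infty$ (Theorem 5.3). Multiple eigenvalues, infinitely many eigenvalues and spectral singularities are allowed.
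3. A set of labels occurs if and only if it obeys a Littlewood–Richardson selection rule (Theorem 5.4). This is the main result.
4. For a given boundary, we list the clusters it can absorb or emit and give the sharp bound on the change in soliton number (Theorem 5.5).

Several of the tools are classical. Dressing by rational loops follows Terng and Uhlenbeck [18], and the description of loops by lattices goes back to [14, 15]. The reduction to a symmetric solution is the idea of [20, 3]. The algebraic input is the theorem of Green and Klein [12, 13, 10].

The paper is organised as follows. Section 2 formulates the problem. Sections 3 and 4 collect what is needed on scattering and on Bäcklund transformations. Section 5 contains the results and examples, and Section 6 the conclusions. Two longer proofs are in the Appendices.

## 2 Formulation of the problem

Let $N=p+q$ and $r=\min(p,q)$. We consider a $p\times q$ matrix $u(x,t)$ satisfying

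$$iu_t+u_{xx}+2uu^\dagger u=0,\qquad x\ge0,\quad t\in\mathbb R. \tag{2.1}$$

Put $E_1=\mathrm{diag}(I_p,0)$, $E_2=I-E_1$ and $\Sigma=E_1-E_2$. "Block diagonal" means commuting with $\Sigma$. The Lax pair is

$$U=-i\lambda\Sigma+Q,\qquad V=2\lambda U+i\Sigma(Q_x-Q^2),\qquad Q=\begin{pmatrix}0&u\\-u^\dagger&0\end{pmatrix}.$$

Fix a Hermitian involution $J=\mathrm{diag}(J_1,J_2)$. A *reflection matrix* is a rational $N\times N$ matrix $K(\lambda)$ with no pole on the imaginary axis such that

$$K(\lambda^*)^\dagger K(\lambda)=I,\qquad K(-\lambda)K(\lambda)=I,\qquad K(\infty)=J.$$

The BC is

$$K_t(t,\lambda)=V(0,t,-\lambda)K(t,\lambda)-K(t,\lambda)V(0,t,\lambda). \tag{2.2}$$

An *$H^2$ solution* of NLS, on $\mathbb R^+$ or on $\mathbb R$, is a solution in $L^\infty_{\rm loc}(\mathbb R;H^2)$. Then $u$ and $u_x$ are jointly continuous. A *solution of the boundary problem* is an $H^2$ solution on $\mathbb R^+$ together with reflection matrices $K(t,\cdot)$ satisfying (2.2) for real $\lambda$. A solution is *weighted* if $xu(\cdot,0)\in L^2$.

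The field $u=0$ with a constant block diagonal $K$ is a solution. We call it a *vacuum*.

**The simplest boundary.** Let $J=I$ and $\alpha,\beta>0$, and let $H=H^\dagger$ satisfy $H^2=\alpha^2$. Take

$$K=\frac{(2\lambda+iH)^2-\beta^2}{(2\lambda+i\alpha)^2-\beta^2}. \tag{2.3}$$

Comparing powers of $\lambda$ in (2.2) gives $H=\begin{pmatrix}X&u\\u^\dagger&Y\end{pmatrix}$ at $x=0$, together with

$$iu_t=(\alpha^2+\beta^2)u-2uu^\dagger u+Xu_x-u_xY,$$

$$X_t=i(u_xu^\dagger-uu_x^\dagger),\qquad Y_t=i(u_x^\dagger u-u^\dagger u_x).$$

For $p=q=1$ and $\operatorname{tr}H=0$, we have $X=-Y=\pm\sqrt{\alpha^2-|u|^2}$. This is the BC of [20, 3].

## 3 The inverse scattering method

### 3.1 Direct part and time evolution

For an $H^2$ solution, let $\Psi(x,t,\lambda)$ solve $\Psi_x=U\Psi$ and $\Psi_t=V\Psi$ with $\Psi(0,0,\lambda)=I$. It is $C^1$ in $(x,t)$ and entire in $\lambda$, and $\Psi(\lambda^*)^\dagger\Psi(\lambda)=I$.

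On the line, every $H^2$ datum has a unique $H^2$ solution. The solution lies in $C(\mathbb R;H^2)$, conserves the $L^2$ norm and preserves the condition $xu\in L^2$. The usual scalar proofs [6] apply unchanged.

Set $\theta=\lambda x+2\lambda^2t$. A weighted solution on the line is integrable in $x$, so it has a Jost matrix $\Phi=(\Phi_1,\Phi_2)$ with blocks of $p$ and $q$ columns [1]. It is defined for $\operatorname{Im}\lambda\geq0$ and satisfies

$$\Phi(x,t,\lambda)=\Psi(x,t,\lambda)\,\Phi(0,0,\lambda)\,e^{i\theta\Sigma}, \tag{3.1}$$

with $\Phi_1\to\binom{I}{0}$ as $x\to-\infty$ and $\Phi_2\to\binom{0}{I}$ as $x\to+\infty$. We use the following standard facts.

- **(J1)** $\Phi$ is analytic in $\mathbb C^+$, continuous on $\overline{\mathbb C^+}$, and tends to $I$ as $\lambda\to\infty$. Each $\Phi_j$ has full rank and $\|\Phi_j\|\le1$.
- **(J2)** $a(\lambda)=\det\Phi$ is independent of $(x,t)$. For real $\lambda$, $\Phi_j^\dagger\Phi_j=I$ and $\Phi_1^\dagger\Phi_2=b(\lambda)e^{-2i\theta}$. Hence $|a|^2=\det(I-b^\dagger b)$.
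- **(J3)** $\Phi(x,t,iy)=I+O(y^{-1/2})$ as $y\to+\infty$, uniformly in $(x,t)$. This follows from the Volterra equations and conservation of the $L^2$ norm.

The function $a$ is bounded, analytic and not identically zero. So its zeros in $\mathbb C^+$ are countable, and its real zeros form a null set.

### 3.2 Discrete data: types and lattices

Fix $z\in\mathbb C^+$ and put $\zeta=\lambda-z$. Let $\mathcal O$ be the ring of holomorphic germs at $z$, and $\mathcal F$ its field of fractions.

Every $g\in GL_n(\mathcal F)$ can be written $g_1\zeta^\kappa g_2$. Here $g_1,g_2\in GL_n(\mathcal O)$, $\zeta^\kappa=\mathrm{diag}(\zeta^{\kappa_i})$, and the integers $\kappa_1\ge\dots\ge\kappa_n$ are unique. We call $\kappa$ the *type* of $g$ and put $|\kappa|=\sum\kappa_i$. The module $\bigoplus\mathcal O/\zeta^{\kappa_i}\mathcal O$, for a partition $\kappa$, is also said to have type $\kappa$. The types of its submodules and quotients are contained in $\kappa$.

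The *lattice of* $g$ is $g^{-1}\mathcal O^n$. If $A$ is the lattice of $h$ and $B$ that of $gh$, let $\operatorname{inv}(A,B)$ be the type of $g$. When $A\subset B$, this is the type of $B/A$.

Write $W_\xi$ for the irreducible representation of $GL_n$ with highest weight $\xi$, and $c^\tau_{\xi\eta}$ for the multiplicity of $W_\tau$ in $W_\xi\otimes W_\eta$.

**Theorem 3.1** (Green, Klein; see [12], [13, Ch. II], [10, §2]). *Let $\operatorname{inv}(A,C)=\tau$. A lattice $B$ with $\operatorname{inv}(A,B)=\xi$ and $\operatorname{inv}(B,C)=\eta$ exists if and only if $c^\tau_{\xi\eta}\ne0$. For partitions, the same condition decides whether a module of type $\tau$ has a submodule of type $\xi$ with quotient of type $\eta$.*

For a lattice $L\subset\mathcal F^N=\mathcal F^p\oplus\mathcal F^q$, put $L_j=L\cap E_j\mathcal F^N$ and $L^j=E_jL$. Then

$$L/(L_1\oplus L_2)\cong L^1/L_1\cong L^2/L_2\cong(L+E_1L)/L. \tag{3.2}$$

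Denote the common type by $\nu(L)$. It has at most $r$ parts, and is unchanged when a block diagonal matrix acts on $L$.

Conversely, take lattices $L_j\subset L^j$ with $L^1/L_1\cong L^2/L_2$. They come from some $L$, namely the preimage in $L^1\oplus L^2$ of the graph of an isomorphism.

If $L$ is the lattice of $\Phi(0,0,\cdot)$, then (J1) gives $L_1=\mathcal O^p$ and $L_2=\mathcal O^q$. So $\nu(L)$ is the type of $\Phi$ at $z$. It describes the cluster of solitons with eigenvalue $z$, which moves with velocity $-4\operatorname{Re}z$. Type $(1)$ is one soliton, $(n)$ is a soliton with a pole of order $n$, and $(1^j)$ is a soliton of rank $j$; compare [16].

### 3.3 Large times

**Proposition 3.2.** *Take a weighted solution on the line. Let $c\in\mathbb R$ and $s=-c/4$, and suppose that $a\neq0$ on $s+i[0,\infty)$. Then, as $t\to\pm\infty$,*

$$\Phi(ct,t,\lambda)\to\varphi^\pm(\lambda)=\mathrm{diag}(\varphi_1^\pm,\varphi_2^\pm)$$

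*locally uniformly in $\mathbb C^+$. If $L$ is the lattice of $\Phi(0,0,\cdot)$ at $z$, the lattice of $\varphi^\pm$ at $z$ is*

$$L^1\oplus L_2\ \text{ if }\ \pm(\operatorname{Re}z-s)>0,\qquad L_1\oplus L^2\ \text{ if }\ \pm(\operatorname{Re}z-s)<0.$$

The proof is in Appendix B. The $\varphi_j^\pm$ play the role of the conjugating factors in nonlinear steepest descent, but their existence needs no further spectral assumption.

## 4 Bäcklund transformations

Let $\mathcal G$ be the group of rational matrices with $G(\lambda^*)^\dagger G(\lambda)=I$ and $G(\infty)=I$. The *singular points* of $G$ are the poles of $G$ or $G^{-1}$ in $\mathbb C^+$. An *elementary factor* is

$$g=I-\frac{\mu-\mu^*}{\lambda-\mu^*}\,nn^\dagger,\qquad \mu\in\mathbb C^+,\quad |n|=1.$$

**Lemma 4.1** [14, 15]. *Prescribe a lattice at each point of $\mathbb C^+$, equal to $\mathcal O^N$ at all but finitely many. Exactly one $G\in\mathcal G$ has these lattices. It is a scalar element of $\mathcal G$ times a product of elementary factors.*

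*Proof.* If $G$ and $G'$ have the same lattices, $G'G^{-1}$ is holomorphic and invertible in $\mathbb C^+$. By unitarity it is holomorphic on the whole sphere, so it equals $I$.

For existence, a scalar factor reduces us to lattices containing $\mathcal O^N$. If the lattice at $\mu$ is strictly larger, it contains some $n/(\lambda-\mu)$ with $|n|=1$. Applying the corresponding elementary factor to all the lattices lowers the total codimension of $\mathcal O^N$ by one. Conclude by induction. ∎

### 4.1 Transformation of the potential

Let $u$ be an $H^2$ solution on $\mathbb R^+$ or $\mathbb R$, and let $G_0\in\mathcal G$. Define $G(x,t,\cdot)=I+\Gamma/\lambda+\cdots\in\mathcal G$ by giving it the lattices of $G_0\Psi(x,t,\cdot)^{-1}$. Equivalently,

$$\widehat\Psi=G\,\Psi\,G_0^{-1}\quad\text{is entire and invertible.} \tag{4.1}$$

**Lemma 4.2.** *$\widehat\Psi$ is the normalised wavefunction of an $H^2$ solution $\widehat u=:G_0\#u$, which is weighted if $u$ is. This defines an action of $\mathcal G$, and*

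$$\widehat Q-Q=i[\Sigma,\Gamma],\qquad 2\Gamma_x=i\Sigma(\widehat Q^2-Q^2)-i\Sigma(\widehat Q-Q)_x. \tag{4.2}$$

The algebraic part is standard [18]. A proof with the estimates is in Appendix A. At $t=0$ the construction involves only $u(\cdot,0)$, so it also acts on initial data.

### 4.2 Transformation of the scattering data

**Lemma 4.3.** *Let $u$ be a weighted solution on the line and $v=G_0\#u$. Then*

$$G\,\Phi^u=\Phi^v\Delta(\lambda), \tag{4.3}$$

*where $\Delta$ is block diagonal, meromorphic in $\mathbb C^+$ and independent of $(x,t)$. Away from the singular points of $G_0$, it is continuous and invertible on $\overline{\mathbb C^+}$. Away from those points, $a^u$ and $a^v$ therefore have the same zeros.*

*Proof.* Let $\Delta$ be the value of $(\Phi^v)^{-1}G\Phi^u$ at $x=t=0$. By (3.1) and (4.1),

$$(\Phi^v)^{-1}G\Phi^u=e^{-i\theta\Sigma}\Delta e^{i\theta\Sigma}.$$

For $\lambda\in\mathbb C^+$ outside a discrete set, the left side is bounded in $x\in\mathbb R$. So the off-diagonal blocks of $\Delta$ vanish. The remaining claims follow from $G\Phi^u_j=\Phi^v_j\Delta_j$, since $\Phi_j^u$ and $\Phi_j^v$ have full rank. ∎

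## 5 Nonlinear mirror image method

### 5.1 General strategy

Let $\mathcal Q$ be the open first quadrant. Given a reflection matrix $K$, let $G\in\mathcal G$ have the lattices of $K$ in $\mathcal Q$ and no other singular point. Then

$$K(\lambda)=G(-\lambda)^{-1}JG(\lambda). \tag{5.1}$$

Indeed, $C(\lambda)=G(-\lambda)K(\lambda)G(\lambda)^{-1}$ is holomorphic and invertible in $\mathcal Q$ and on both axes. By unitarity the same holds for $\operatorname{Re}\lambda\ge0$. As $C(-\lambda)=C(\lambda)^{-1}$, it is constant, and so equals $J$. Conversely, (5.1) defines a reflection matrix whenever the singular points of $G$ lie in $\mathcal Q$.

Call a solution $v$ on the line *symmetric* if $v(-x,t)=-J_1v(x,t)J_2$. This is equivalent to

$$\Psi^v(-x,t,-\lambda)=J\Psi^v(x,t,\lambda)J.$$

**Proposition 5.1.** *Let $u_0\in H^2(\mathbb R^+)$. Let $K_0$ be a reflection matrix with factor $G_0$ in (5.1), and put $v_0=G_0\#u_0$. The boundary problem with data $(u_0,K_0)$ has a solution if and only if*

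$$J_1v_0(0)J_2=-v_0(0),\qquad J_1v_0'(0)J_2=v_0'(0). \tag{5.2}$$

*The solution is then unique. It is the restriction to $x\geq0$ of $G_0^{-1}\#v$, where $v$ is the symmetric solution extending $v_0$. Moreover $K(t,\lambda)=G(0,t,-\lambda)^{-1}JG(0,t,\lambda)$.*

*Proof.* Let $(u,K)$ be a solution, and put $v=G_0\#u$ on $\mathbb R^+$. Equation (2.2) is equivalent to

$$K(t,\lambda)=\Psi^u(0,t,-\lambda)K_0(\lambda)\Psi^u(0,t,\lambda)^{-1}. \tag{5.3}$$

Comparing lattices in $\mathcal Q$ shows that the factor of $K(t,\cdot)$ in (5.1) is $G(0,t,\cdot)$. By (4.1), equation (5.3) becomes $J\Psi^v(0,t,\lambda)J=\Psi^v(0,t,-\lambda)$. This is equivalent to $JV^v(0,t,\lambda)J=V^v(0,t,-\lambda)$, that is, to (5.2) at every time.

The symmetric extension of $v$ is therefore $C^1$ across $x=0$, and is an $H^2$ solution on the line. It is determined by $v_0$, and $u=G_0^{-1}\#v$.

Conversely, under (5.2) the symmetric extension of $v_0$ lies in $H^2(\mathbb R)$. Its solution $v$ is symmetric by uniqueness. Define $u$ and $K$ by the stated formulas. Reading the computation backwards gives (5.3). ∎

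From now on the solution is weighted, and $u$ also denotes its extension $G_0^{-1}\#v$ to the line.

**Lemma 5.2.** *For a symmetric weighted solution $v$, the types of $\Phi^v$ at $z$ and at $-z^*$ are equal.*

*Proof.* Let $D(\lambda)=\Phi^v(0,0,-\lambda^*)^\dagger J\Phi^v(0,0,\lambda)$. The symmetry and (3.1) give

$$\Phi^v(-x,0,-\lambda^*)^\dagger J\Phi^v(x,0,\lambda)=e^{-i\lambda x\Sigma}D(\lambda)e^{i\lambda x\Sigma}.$$

The left side is bounded in $x$, so $D=\mathrm{diag}(D_1,D_2)$.

At $x=t=0$, consider the map $\Phi_1^v(-\lambda^*)^\dagger J:\mathcal O^N\to\mathcal O^p$. It is onto and kills $\Phi^v_2\mathcal O^q$. This submodule is a direct summand of rank $q$, so it is the whole kernel. Hence $\Phi^v$ and $D_1$ have isomorphic cokernels. Finally, $D_1(\lambda)=D_1(-\lambda^*)^\dagger$. ∎

### 5.2 Results

Solitons of zero velocity can remain at the boundary for ever. To cover this case too, we observe the boundary from a slowly receding point $x=c|t|$.

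Call $c\geq0$ *admissible* if it satisfies two conditions:

- $c<4\operatorname{Re}\mu$ for every singular point $\mu$ of $G_0$;
- $a^u$ has no zero in $\overline{\mathbb C^+}$ with $\operatorname{Re}\lambda=\pm c/4$.

By Section 3.1, almost every small $c$ is admissible, for every solution. The value $c=0$ is admissible when $a^u\ne0$ on $i[0,\infty)$.

Let $d(x,t,\lambda)$ be the lower $q\times q$ block of $\Phi^u_2$. It is the transmission matrix of the part of the field lying to the right of $x$. For $x\ge0$, both $d$ and $G$ depend only on the half-line solution.

**Theorem 5.3** (asymptotic states). *Let $c$ be admissible. As $t\to\pm\infty$,*

$$G(c|t|,t,\lambda)\to G^\pm(\lambda)=\mathrm{diag}(G_1^\pm,G_2^\pm)\in\mathcal G,\qquad d(c|t|,t,\lambda)\to d^\pm(\lambda).$$

*If $c=0$, then $K(t,\cdot)$ tends to a vacuum. For $\mu\in\mathcal Q$ with $4\operatorname{Re}\mu>c$, define*

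- *$\kappa\in\mathbb Z^N$, the type of $K$ at $\mu$, which is constant in time;*
- *$\xi^\pm\in\mathbb Z^p$ and $\eta^\pm\in\mathbb Z^q$, the types of $G_1^\pm$ and $G_2^\pm$ at $\mu$;*
- *$\nu^-$, the type of $d^-$ at $\mu$ (incoming solitons);*
- *$\nu^+$, the type of $d^+$ at $-\mu^*$ (outgoing solitons).*

*These labels do not depend on $c$. Let $L$ and $M$ be the lattices at $\mu$ of $\Phi^u(0,0,\cdot)$ and $G_0\Phi^u(0,0,\cdot)$. Then*

$$\begin{aligned}
&\kappa=\operatorname{inv}(L,M),&&\nu^-=\nu(L),&&\nu^+=\nu(M),\\
&\xi^-=\operatorname{inv}(L_1,M_1),&&\eta^-=\operatorname{inv}(L^2,M^2),\\
&\xi^+=\operatorname{inv}(L^1,M^1),&&\eta^+=\operatorname{inv}(L_2,M_2).
\end{aligned}\tag{5.4}$$

*Proof.* By Lemma 4.3, $a^v$ also has no zero on the two half-lines. So Proposition 3.2 applies to both $u$ and $v$, with velocity $\pm c$ as $t\to\pm\infty$. It gives $d^\pm=\varphi_2^{u,\pm}$ and, by (4.3),

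$$G^\pm\varphi^{u,\pm}=\varphi^{v,\pm}\Delta.$$

Thus $G^\pm$ is block diagonal. Each $G(x,t,\cdot)$ is a fixed scalar times a fixed number of elementary factors with fixed poles. Such products form a compact set, so $G^\pm\in\mathcal G$, and the convergence is uniform away from the poles. The claim on $K$ follows from (5.1).

The formula for $\kappa$ follows from (5.1), and its constancy from (5.3). By (4.3), $M$ is the image under $\Delta^{-1}$ of the lattice of $\Phi^v(0,0,\cdot)$. Proposition 3.2 then gives the following lattices at $\mu$:

| | $\varphi^{u,\pm}$ | $G^\pm\varphi^{u,\pm}$ |
|---|---|---|
| $t\to-\infty$ | $L_1\oplus L^2$ | $M_1\oplus M^2$ |
| $t\to+\infty$ | $L^1\oplus L_2$ | $M^1\oplus M_2$ |

The formulas for $\xi^\pm$, $\eta^\pm$ and $\nu^-$ can be read from this table.

By Proposition 3.2 again, $\nu^+$ is the type of $\Phi^u$ at $-\mu^*$. There $G_0$ and $\Delta$ are holomorphic and invertible, so it is also the type of $\Phi^v$ at $-\mu^*$. By Lemma 5.2 it equals $\nu(M)$. ∎

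Proposition 3.2 also shows that these zeros of $d^\pm$ are absent on rays with $c>4\operatorname{Re}\mu$. They therefore travel at the soliton speed, which justifies the names "incoming" and "outgoing".

In the next statement, $\nu^\pm$ are padded with zeros to length $p$ or $q$.

**Theorem 5.4** (selection rule). *The labels of every weighted solution satisfy, at every $\mu\in\mathcal Q$,*

$$\begin{aligned}
\operatorname{Hom}_{GL_p}\big(W_{\xi^-}\otimes W_{\nu^+},\ W_{\xi^+}\otimes W_{\nu^-}\big)&\ne0,\\
\operatorname{Hom}_{GL_q}\big(W_{\eta^-}\otimes W_{\nu^-},\ W_{\eta^+}\otimes W_{\nu^+}\big)&\ne0.
\end{aligned}\tag{5.5}$$

*Conversely, at finitely many points of $\mathcal Q$, prescribe highest weights $\xi^\pm,\eta^\pm$ and partitions $\nu^\pm$ with at most $r$ parts, subject to (5.5). Then there are a reflection matrix $K_0$ and a multisoliton solution with these labels, for which $c=0$ is admissible.*

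*Proof.* **Necessity.** By (3.2) and (5.4) we have two squares of lattices, in $\mathcal F^p$ and in $\mathcal F^q$. Each arrow is marked by the value of $\operatorname{inv}$:

$$\begin{array}{ccc}L_1&\xrightarrow{\ \nu^-\ }&L^1\\ {\scriptstyle\xi^-}\downarrow&&\downarrow{\scriptstyle\xi^+}\\ M_1&\xrightarrow{\ \nu^+\ }&M^1\end{array}
\qquad\qquad
\begin{array}{ccc}L_2&\xrightarrow{\ \nu^-\ }&L^2\\ {\scriptstyle\eta^+}\downarrow&&\downarrow{\scriptstyle\eta^-}\\ M_2&\xrightarrow{\ \nu^+\ }&M^2\end{array}\tag{5.6}$$

Let $\tau=\operatorname{inv}(L_1,M^1)$. Apply Theorem 3.1 to the two paths in the first square. It shows that $W_\tau$ occurs in both tensor products in the first line of (5.5). The second square gives the second line.

**From labels to lattices.** Assume (5.5). Choose a common component $W_\tau$ in its first line, and lattices $L_1,M^1$ with $\operatorname{inv}(L_1,M^1)=\tau$. Theorem 3.1 supplies $L^1$ and $M_1$ completing the first square. Build the second square in the same way.

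The horizontal arrows are inclusions, because $\nu^\pm$ are partitions, and the quotients agree in the two squares. The gluing in Section 3.2 therefore produces lattices $L,M$ satisfying (5.4) with the prescribed labels.

**From lattices to solutions.** Let $S\subset\mathcal Q$ be finite, with an arbitrary pair of lattices $(L,M)$ at each of its points. We construct a solution whose pairs agree with these up to a block diagonal matrix. Such a matrix changes none of the quantities in (5.4).

Consider the involution $\Theta^\iota(\lambda)=J\Theta(-\lambda)J$ of $\mathcal G$. Since $\Theta^\iota(\lambda)^{-1}=J\Theta(-\lambda^*)^\dagger J$, the lattice of $\Theta^\iota$ at $-z^*$ depends only on the lattice of $\Theta$ at $z$.

Let $\Theta_1$ have the lattices $M$ on $S$ and no other singular point. Let $\Theta$ have the lattices of $\Theta_1$ on $S$, those of $\Theta_1^\iota$ on $-S^*$, and no other singular point. Then $\Theta$ and $\Theta^\iota$ have the same lattices, so they are equal.

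Put $v=\Theta\#0$, so that $\Psi^v=\Theta(x,t,\lambda)e^{-i\theta\Sigma}\Theta(\lambda)^{-1}$. The phase $\theta$ is invariant under $(x,\lambda)\mapsto(-x,-\lambda)$. Uniqueness in (4.1) then gives $J\Theta(-x,t,-\lambda)J=\Theta(x,t,\lambda)$. Hence $v$ is symmetric.

By Lemma 4.1, choose $G_0\in\mathcal G$ with $G_0\mathcal O^N=\Theta L$ on $S$ and no other singular point. Define $K_0$ by (5.1). By Proposition 5.1,

$$u=G_0^{-1}\#v=(G_0^{-1}\Theta)\#0$$

solves the boundary problem.

Lemma 4.3, applied to the zero solution, gives $G_0^{-1}\Theta=\Phi^u(0,0,\cdot)\Delta'$ with $\Delta'$ block diagonal. The lattices of $\Phi^u$ and $G_0\Phi^u$ on $S$ are therefore $\Delta'L$ and $\Delta'M$. The same lemma puts all zeros of $a^u$ in $S\cup(-S^*)$, so $c=0$ is admissible. ∎

If $\mu$ is not a singular point of $G_0$, then $L=M$ and $\nu^+=\nu^-$. Absorption and emission thus occur only at the singular points of the boundary.

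We now fix the boundary, that is, the conserved type $\kappa$. Choose an integer $m$ with $\kappa_r\ge m\ge\kappa_{N+1-r}$, and define two partitions

$$\rho=(\kappa_1-m,\dots,\kappa_r-m),\qquad \sigma=(m-\kappa_N,\dots,m-\kappa_{N+1-r}).$$

**Theorem 5.5** (capacity of a boundary). *Consider the weighted solutions whose reflection matrix has type $\kappa$ at $\mu$.*

*(i) Let $\nu$ be a partition with at most $r$ parts. There is a solution with $(\nu^-,\nu^+)=(\nu,\varnothing)$ if and only if*

$$c^\nu_{\rho'\sigma'}\ne0\quad\text{for some partitions }\rho'\subset\rho,\ \sigma'\subset\sigma. \tag{5.7}$$

*The same criterion holds for $(\nu^-,\nu^+)=(\varnothing,\nu)$.*

*(ii) Every solution satisfies the following bound, and the bound is attained:*

$$\big|\,|\nu^-|-|\nu^+|\,\big|\le\sum_{i=1}^r(\kappa_i-\kappa_{N+1-i}).$$

Part (i) parallels the description in [9] of the singular values of an off-diagonal block of a Hermitian matrix with given eigenvalues.

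*Proof.* By the last step of the previous proof, every pair $(L,M)$ occurs. Exchanging $L$ and $M$ exchanges $\nu^-$ and $\nu^+$, and replaces $\kappa$ by $(-\kappa_N,\dots,-\kappa_1)$. With $m$ replaced by $-m$, it exchanges $\rho$ and $\sigma$. So it suffices to treat absorption.

(i) The condition $\nu^+=\varnothing$ means $M=M_1\oplus M_2$. After a block diagonal change we may take $M=\mathcal O^N$ and $L=g\zeta^\kappa\mathcal O^N$ with $g\in GL_N(\mathcal O)$. Since $\mathcal O$ is local, $P=g^{-1}E_1g$ runs over all idempotents of rank $p$ with entries in $\mathcal O$. By (3.2), $\nu^-$ is the type of

$$\mathcal E=(\mathcal O^N+\zeta^{-\kappa}P\zeta^\kappa\mathcal O^N)/\mathcal O^N.$$

Let $\tilde\rho$ and $\tilde\sigma$ be the positive and negative parts of the vector $(\kappa_i-m)$. Then

$$\zeta^{-\kappa}P\zeta^\kappa=\zeta^{-\tilde\rho}Z\zeta^{-\tilde\sigma},\qquad Z=\zeta^{\tilde\sigma}P\zeta^{\tilde\rho},$$

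and $Z$ has entries in $\mathcal O$. The submodule $\mathcal E'=(\mathcal O^N+\zeta^{-\tilde\rho}Z\mathcal O^N)/\mathcal O^N$ of $\mathcal E$ lies in $\zeta^{-\tilde\rho}\mathcal O^N/\mathcal O^N$. Also, $\mathcal E/\mathcal E'$ is a quotient of $\zeta^{-\tilde\sigma}\mathcal O^N/\mathcal O^N$.

Let $\rho'$ and $\sigma'$ be the types of $\mathcal E'$ and $\mathcal E/\mathcal E'$. They have at most $r$ parts, as $\nu^-$ does. Hence $\rho'\subset\rho$ and $\sigma'\subset\sigma$, and Theorem 3.1 gives (5.7).

Conversely, assume (5.7). By Theorem 3.1 there is $C\in GL_r(\mathcal O)$ such that $\zeta^{\sigma'}C^{-1}\zeta^{\rho'}$ has type $\nu$. Let $P_0$ be a diagonal projector of rank $p$ whose first $r$ entries are $0$ and whose last $r$ entries are $1$. It exists because $p,q\ge r$.

Let $P_1$ vanish outside rows $1,\dots,r$ and columns $N,\dots,N+1-r$, and let that block be $\zeta^{\rho-\rho'}C\zeta^{\sigma-\sigma'}$. Then $P_0P_1=P_1^2=0$ and $P_1P_0=P_1$. So $P=P_0+P_1$ is an idempotent of rank $p$ over $\mathcal O$. For this $P$,

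$$\mathcal E\cong\zeta^{-\rho'}C\zeta^{-\sigma'}\mathcal O^r/\mathcal O^r,$$

which has type $\nu$.

(ii) Multiplying $M$ by a power of $\zeta$ changes neither side, so assume $L\subset M$. The first square in (5.6) gives $|\nu^-|-|\nu^+|=|\xi^-|-|\xi^+|$. The exact sequence

$$0\to M_2/L_2\to M/L\to M^1/L^1\to0$$

gives $|\xi^+|+|\eta^+|=|\kappa|$. The modules $M_1/L_1$ and $M_2/L_2$ are submodules of $M/L$ with at most $p$ and $q$ generators. Therefore

$$|\nu^-|-|\nu^+|=|\xi^-|+|\eta^+|-|\kappa|\le\sum_{i\le p}\kappa_i+\sum_{i\le q}\kappa_i-|\kappa|=|\rho|+|\sigma|.$$

This is the stated bound. By (i), it is attained at $\nu=\rho+\sigma$. ∎

The labels also account for the mass $\mathcal N(t)=\int_0^\infty\operatorname{tr}uu^\dagger\,dx$ exchanged with the boundary.

**Corollary 5.6.** *If $c=0$ is admissible, then*

$$\mathcal N(+\infty)-\mathcal N(-\infty)=4\sum_{\mu\in\mathcal Q}\operatorname{Im}\mu\,\big(|\nu^+|-|\nu^-|\big).$$

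*Proof.* By (4.2), $\operatorname{tr}(uu^\dagger-vv^\dagger)=-i\operatorname{tr}(\Sigma\Gamma)_x$. The half-line mass of $v$ is constant by symmetry. Hence $\mathcal N(t)-i\operatorname{tr}\Sigma\Gamma(0,t)$ equals a constant plus $-i\operatorname{tr}\Sigma\Gamma(\infty,t)$.

This last term is continuous in $t$, by the identity just obtained. It takes finitely many values, because $n^\dagger\Sigma n\to\pm1$ for each elementary factor (Appendix A). So it is constant.

Expanding $\det G_j^\pm$ at infinity gives $i\operatorname{tr}\Sigma\Gamma(0,\pm\infty)=2\sum_\mu\operatorname{Im}\mu\,(|\xi^\pm|-|\eta^\pm|)$. By (5.6), $|\xi^+|-|\xi^-|=|\eta^-|-|\eta^+|=|\nu^+|-|\nu^-|$. ∎

### 5.3 Special cases

**Scalar NLS.** For $p=q=1$, rule (5.5) is the counting rule

$$\nu^--\nu^+=\xi^--\xi^+=\eta^+-\eta^-.$$

The boundary of [3] has $\kappa=(1,0)$ at $\mu=(\beta+i\alpha)/2$. So $\nu^--\nu^+$ is $0$ or $\pm1$. These are the two classes of [3], now without the assumption of simple zeros. For $\kappa=(n,0)$, poles of any order up to $n$ can be absorbed, in agreement with [4].

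**The simplest matrix boundary.** For (2.3) we have $G=(2\lambda-\beta+iH)/(2\lambda-\beta+i\alpha)$. Thus $\kappa=(1^k,0^{N-k})$ with $k=\dim\ker(H+\alpha)$. By Theorem 5.5, the clusters that can be fully absorbed or emitted are exactly

$$\nu=(1^j),\qquad j\le\min(p,q,k,N-k).$$

A BC of the same order as in [3] can therefore absorb arbitrarily many solitons when $p$ and $q$ are large. It can never fully absorb a double pole.

**Boundaries of equal capacity.** Let $p=q=2$. Both $\kappa=(1,1,0,0)$ and $\kappa=(1,0,0,-1)$ give the bound $2$ in Theorem 5.5(ii). Both can absorb the cluster $(1,1)$. Only the second can absorb the cluster $(2)$.

**Vector NLS.** For $p=1$ the labels $\nu^\pm$ are integers, and Pieri's formula applies. Full absorption of a pole of order $n$ can take $(\xi^-,\eta^-)$ to $(\xi^+,\eta^+)$ exactly when

$$\xi^+=\xi^--n,\qquad |\eta^+|=|\eta^-|+n,\qquad \eta_1^+\ge\eta_1^-\ge\eta_2^+\ge\dots\ge\eta_q^+\ge\eta_q^-.$$

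For $q=2$, a double pole can take $\eta^-=(0,0)$ to $(2,0)$. It cannot take it to $(1,1)$, although counting would allow this.

A soliton can also change the type of the vacuum without being absorbed. The labels $\nu^-=\nu^+=1$, $\xi^+=\xi^-$, $\eta^-=(2,0)$, $\eta^+=(1,1)$ are realised, because both $GL_2$ products contain $W_{(2,1)}$. This has no scalar counterpart.

## 6 Conclusions and outlook

We have solved the matrix NLS equation with time-dependent rational boundaries by the mirror image method. The possible transitions between asymptotic states are exactly those allowed by (5.5). The single absorbed or emitted soliton of [3] is the smallest case of Theorem 5.5.

Three points are not covered.

- Reflection matrices with imaginary poles, such as the Robin one, were excluded.
- Solitons were identified through the limits of the half-line transmission matrix. We did not derive a pointwise asymptotic expansion of $u$.
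- When $\kappa$ is fixed and both $\nu^\pm$ are nonempty, we have the necessary rule (5.5) and the sharp bound of Theorem 5.5(ii), but not a full list.

The form of (5.5) suggests that a quantum version of the boundary should carry the representation $W_\kappa$ of $GL_N$.

## Appendix A. Proof of Lemma 4.2

Scalar elements of $\mathcal G$ act trivially. By (4.1) and uniqueness in Lemma 4.1, dressing by a product is the composition of the dressings. So it suffices to treat an elementary factor, with data $(\mu,n_0)$. Then $G$ is elementary with $n=\psi/|\psi|$, where $\psi=\Psi(x,t,\mu)n_0$. In particular $G$ is $C^1$.

**The Lax pair.** The matrices

$$\widehat U=G_xG^{-1}+GUG^{-1},\qquad \widehat V=G_tG^{-1}+GVG^{-1}$$

are rational in $\lambda$. By (4.1) they are entire, hence polynomial. Expansion at infinity gives $\widehat U=-i\lambda\Sigma+\widehat Q$ with $\widehat Q=Q+i[\Sigma,\Gamma]$. So the off-diagonal part of $\Gamma$ is $\Gamma^o=-\frac i2\Sigma(\widehat Q-Q)$.

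The $\lambda^{-1}$ term of $G_x=\widehat UG-GU$ shows that the block diagonal part of $\Gamma_x$ is

$$\widehat Q\Gamma^o-\Gamma^oQ=\tfrac i2\Sigma(\widehat Q^2-Q^2).$$

This proves (4.2). Expanding $\widehat V$ at infinity now gives

$$\widehat V=2\lambda\widehat U+i\Sigma(Q_x-Q^2)-2\Gamma_x=2\lambda\widehat U+i\Sigma(\widehat Q_x-\widehat Q^2).$$

Hence $\widehat u$ solves NLS.

**Estimates.** Write $n=(n_1,n_2)$, $y=\operatorname{Im}\mu$, $\chi=n^\dagger\Sigma n$ and $\omega=|n_1||n_2|$. Then $\widehat u=u+4y\,n_1n_2^\dagger$ and $1-\chi^2=4\omega^2$. From $n_x=(-i\mu\Sigma+Q-y\chi)n$ we get

$$\chi_x=8y\omega^2+4\operatorname{Re}(n_1^\dagger un_2)\ge y(1-\chi^2)-|u|^2/y, \tag{A.1}$$

$$(n_1n_2^\dagger)_x=-2(i\operatorname{Re}\mu+y\chi)\,n_1n_2^\dagger+un_2n_2^\dagger-n_1n_1^\dagger u. \tag{A.2}$$

Since $|\chi|\le1$, (A.1) bounds $\|\omega\|_{L^2}$ in terms of $y$ and $\|u\|_{L^2}$. Then (A.2) and its derivative bound $\|\widehat u\|_{H^2}$ in terms of $\mu$ and $\|u\|_{H^2}$.

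By (A.1), $\chi+y^{-1}\int_0^x|u|^2$ is increasing and bounded. So $\chi$ has a limit at $+\infty$, which is $\pm1$ because $\omega\in L^2$. Put $f=1\mp\chi$. For large $x$, (A.1) gives

$$f_x\le-yf+|u|^2/y\quad\text{or}\quad f_x\ge yf-|u|^2/y,$$

respectively. In both cases

$$2\omega^2\le f\le Ce^{-yx}+y^{-1}\,e^{-y|\cdot|}*|u|^2.$$

The end $-\infty$ is treated in the same way. Thus $xu\in L^2$ implies $x\widehat u\in L^2$. ∎

## Appendix B. Proof of Proposition 3.2

We treat $t\to+\infty$. For $t\to-\infty$ the two sides of the line $\operatorname{Re}\lambda=s$ exchange roles.

Put $F_t=\Phi(ct,t,\cdot)$, $T_t=\Psi(ct,t,\cdot)$ and $\theta_t=2t((\lambda-s)^2-s^2)$. By (J1), the family $F_t$ is normal. Let $\varphi$ and $\varphi'$ be any two limit points as $t\to+\infty$. Both have determinant $a$, and by (J3) both tend to $I$ along the imaginary axis.

**Step 1: $\varphi E_j\varphi'^{-1}\in H^\infty(\mathbb C^+)$ for $j=1,2$.** We work in quadrants, as in the unified transform [8]. Let $\Omega=\{\lambda\in\mathbb C^+:\operatorname{Re}\lambda>s\}$. For $t>t'\ge0$ put $\vartheta=\theta_t-\theta_{t'}$. By (3.1),

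$$e^{i\vartheta}T_tT_{t'}^{-1}=F_t(E_1+e^{2i\vartheta}E_2)F_{t'}^{-1},\qquad e^{i\vartheta}T_{t'}T_t^{-1}=F_{t'}(e^{2i\vartheta}E_1+E_2)F_t^{-1}.$$

The left sides are entire, and unitary on $\mathbb R$. The right sides are bounded near infinity in $\overline\Omega$, because $\operatorname{Im}\vartheta\ge0$ there and $a\to1$. On $s+i[0,\infty)$, $\vartheta$ is real and $|a|$ is bounded below. The right sides are therefore bounded there uniformly in $t$ and $t'$.

By the maximum principle, both functions are bounded in $\Omega$ by a constant independent of $t$ and $t'$. Let $t\to\infty$ along the sequence defining $\varphi$. Since $e^{2i\vartheta}\to0$ in $\Omega$,

$$\varphi E_1F_{t'}^{-1}\ \text{ and }\ F_{t'}E_2\varphi^{-1}\ \text{ are holomorphic and uniformly bounded in }\Omega. \tag{B.1}$$

Now let $t'\to\infty$ along the sequence defining $\varphi'$, and use the symmetry between $\varphi$ and $\varphi'$. This bounds $\varphi E_j\varphi'^{-1}$ in $\Omega$ for both values of $j$. The other quadrant is treated with $e^{-i\vartheta}$. On the dividing line $a\ne0$, so Step 1 follows.

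**Step 2: boundary values.** We claim that, almost everywhere on $\mathbb R$,

$$\varphi^\dagger\varphi=w:=\mathrm{diag}\big(I-bb^\dagger\mathbf 1_{\lambda>s},\ I-b^\dagger b\,\mathbf 1_{\lambda<s}\big).$$

Given $f=(f_1,f_2)\in L^2(\mathbb R;\mathbb C^N)$, set

$$h=-bf_2\mathbf 1_{\lambda<s},\qquad k=-b^\dagger f_1\mathbf 1_{\lambda>s},\qquad g_t=(e^{-2i\theta_t}h,\ e^{2i\theta_t}k).$$

On the supports of $h$ and $k$, the respective phases have derivative $8t|\lambda-s|>0$. Approximate $h$ and $k$ by smooth functions compactly supported in their open half-lines, and integrate by parts. This shows that, for every $R$, the part of $g_t$ with frequencies below $R$ tends to $0$ in $L^2$.

The $F_t$ are uniformly bounded in $H^\infty(\mathbb C^+)$, so multiplication by them does not lower frequencies. Hence $F_tg_t\rightharpoonup0$. Along the chosen sequence, $F_t\to\varphi$ weak-$*$ on $\mathbb R$, and so $F_t(f+g_t)\rightharpoonup\varphi f$.

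We compute the norm with (J2). The oscillating terms tend to zero by the Riemann–Lebesgue lemma, which leaves

$$\|\varphi f\|^2\le\lim\|F_t(f+g_t)\|^2=\|f\|^2+\|h\|^2+\|k\|^2+2\operatorname{Re}\int(f_1^\dagger bk+h^\dagger bf_2)=\int f^\dagger wf.$$

Thus $\varphi^\dagger\varphi\le w$ almost everywhere. Both matrices have determinant $|a|^2$, which is positive almost everywhere. So they are equal.

**Step 3: convergence.** Since $w$ commutes with $E_1$, the $H^\infty$ function $\varphi E_1\varphi^{-1}$ is Hermitian on $\mathbb R$. It is therefore constant, and equals $E_1$ by the normalisation at infinity. So $\varphi$ is block diagonal.

By Steps 1 and 2, $\varphi\varphi'^{-1}$ and its inverse lie in $H^\infty$ and are unitary on $\mathbb R$. Both are then contractions in $\mathbb C^+$. Hence $\varphi\varphi'^{-1}$ is analytic with unitary values, so it is constant and equals $I$. The limit point is unique, and $F_t$ converges.

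**Step 4: lattices.** Take $z\in\Omega$ and $t'=0$ in (B.1). The second function shows that $\Phi_2\varphi_2^{-1}$ is holomorphic at $z$. As $\Phi_2$ has full rank, $\varphi_2$ is invertible at $z$, and its lattice is $\mathcal O^q=L_2$.

The first function gives $L^1\subset\varphi_1^{-1}\mathcal O^p$. Both lattices contain $\mathcal O^p$ with codimension $\operatorname{ord}_za$. For $L^1$ this follows from (3.2), and for the other from $\det\varphi_1\det\varphi_2=a$. So the two lattices coincide. In the other quadrant the indices $1$ and $2$ are exchanged. ∎
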